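\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathrm H}
\newcommand{\str}{\mathrm{str}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\cd}{\operatorname{cd}}

\title[Cohomology of the stratified fundamental group]{Cohomology of the stratified fundamental group of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bao, Hai and Thinh proved that on a smooth projective curve in characteristic $p$, stratified cohomology is the cohomology of the stratified fundamental group and vanishes from degree two on. We determine all projective varieties, of any dimension and with any singularities, for which their theorem holds. For the comparison alone, without the vanishing, we show that the \'etale $K(\pi,1)$ property at $p$ is necessary and that a uniform version of it is sufficient. The comparison holds for \'etale quotients of products of curves and abelian varieties. For smooth surfaces not of general type it is equivalent to the \'etale property. This equivalence is false in general: we construct a reducible variety for which the comparison holds over $\overline{\FF}_p$ and fails over every larger algebraically closed field.
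\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective variety over an algebraically closed field $k$ of characteristic $p>0$. By this we mean a reduced connected projective $k$-scheme, possibly singular or reducible. A \emph{stratified bundle} on $X$ is a sequence $\E=(\E_n)_{n\ge0}$ of vector bundles with isomorphisms $F^*\E_{n+1}\cong\E_n$, where $F$ is the absolute Frobenius. For smooth $X$, these are the $\cO_X$-coherent modules over the sheaf of differential operators \cite{Gie75}. Fix $x\in X(k)$. The functor $\E\mapsto E:=\E_0|_x$ identifies stratified bundles with the finite dimensional representations of an affine group scheme $\pi(X)$, the \emph{stratified fundamental group}.

There are natural maps from group cohomology to the stratified cohomology studied by Ogus \cite{Og75}:
\[
\delta^i:\HH^i(\pi(X),E)\longrightarrow \HH^i_\str(X,\E).
\]
We call $X$ a \emph{stratified $K(\pi,1)$} if they are bijective for all $i$ and all $\E$. Bao, Hai and Thinh \cite[Theorem 3.1.1]{BHT} proved that a smooth projective curve has this property, with both sides zero for $i\ge2$. Their argument rests on the vanishing of $\HH^2_\str$, which on a curve holds for dimension reasons.

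We describe the situation in all dimensions in terms of \'etale cohomology. A \emph{cover} is a connected finite \'etale cover. A \emph{local system of rank $r$} is a locally constant \'etale sheaf of $r$-dimensional $\FF_q$-vector spaces, where $q$ is any power of $p$. Consider two conditions on $X$.
\begin{itemize}
\item[(E)] For every local system $M$ there is a cover $g:Y\to X$ such that the map $g^*:\HH^i_\et(X,M)\to\HH^i_\et(Y,g^*M)$ is zero for all $i\ge2$.
\item[(U)] For every $r$ there is one cover which does this for all $M$ of rank $r$.
\end{itemize}
Condition (E) is the usual \'etale $K(\pi,1)$ property at $p$. It is equivalent to the bijectivity of $\HH^i(\pi^\et(X),M)\to\HH^i_\et(X,M)$ for all $i$ and $M$.

\begin{theorem}[Theorem \ref{thm_main}]\label{A}
Let $X$ be a projective variety over $k$.
\begin{enumerate}
\item The maps $\delta^i$ are bijective for all $i$ and $\E$, with both sides zero for $i\ge2$, if and only if $\HH^i_\et(Y,\FF_p)=0$ for all $i\ge2$ and all covers $Y$ of $X$.
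\item If $X$ satisfies {\rm(U)}, it is a stratified $K(\pi,1)$. If $X$ is a stratified $K(\pi,1)$, it satisfies {\rm(E)}.
\end{enumerate}
\end{theorem}

Part (1) gives the exact range of validity of the theorem of \cite{BHT}. Its condition says that Frobenius is nilpotent on $\HH^i(Y,\cO_Y)$ for $i\ge2$, and it is automatic for curves, smooth or not. Part (2) also applies when the higher cohomology is non-zero, and it leads to the following result.

\begin{theorem}[Subsection \ref{sect_app}]\label{B}\leavevmode
\begin{enumerate}
\item A projective variety having a cover which is a product of smooth curves and abelian varieties is a stratified $K(\pi,1)$.
\item In each of the following cases, $X$ is a stratified $K(\pi,1)$ if and only if it satisfies {\rm(E)}:
\begin{enumerate}
\item some open subgroup of $\pi^\et(X)$ is pronilpotent, or has $p$-cohomological dimension at most one;
\item $X$ is a smooth surface which is not of general type;
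\item $X$ is smooth and has a surjective morphism onto a smooth projective stratified $K(\pi,1)$ inducing an isomorphism on $\pi^\et$.
\end{enumerate}
\end{enumerate}
\end{theorem}

One would like (E) to be sufficient for every projective variety. It is not. In fact no condition which is insensitive to extension of the ground field can characterize stratified $K(\pi,1)$ varieties.

\begin{theorem}[Theorem \ref{thm_example}]\label{C}
There is a two-dimensional union $X$ of coordinate subspaces of a projective space over $\FF_p$ such that $X_k$ satisfies {\rm(E)} for every $k$, while $X_k$ is a stratified $K(\pi,1)$ if and only if $k=\overline{\FF}_p$. Neither implication in Theorem \ref{A}(2) can be reversed.
\end{theorem}

This example is reducible. We do not know whether (E) is sufficient for all \emph{smooth} projective varieties; the first undecided case is that of surfaces of general type.

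The main tool is Proposition \ref{prop_bound}, which bounds the cohomology of a stratified bundle, in all degrees, by that of a local system of the same rank. It builds on the proof of Gieseker's conjecture by Esnault and Mehta \cite{EM10}, who applied Hrushovski's theorem to the closure of the $\E_n$ in a moduli space. Framed bundles were brought into this method by Sun \cite{Sun19}. Sun--Zhang \cite{SZ25} and Langer \cite{La25} used it to compare fundamental groups along morphisms. These works concern the category of stratified bundles; our task is to carry higher cohomology through the approximation. For the topological counterpart of the comparison problem, see the algebraically good groups of \cite[\S4.3]{KPT09}.

Section \ref{sect_str} collects the facts we need on stratified bundles and reformulates the comparison as the effaceability of cohomology classes. Section \ref{sect_approx} contains the approximation results. Theorems \ref{A} and \ref{B} are proved in Section \ref{sect_comp}, where we also compare the cohomology of $\pi(X)$ with that of $\pi^\et(X)$. Section \ref{sect_ex} constructs the example, using a computation given in the Appendix.

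\section{Stratified bundles and stratified cohomology}\label{sect_str}

\subsection{Stratified bundles}
Stratified bundles on $X$ form a neutral Tannakian category in which exactness is tested termwise. The objects which become trivial on a cover correspond to the representations of the quotient $\pi^\et(X)$ of $\pi(X)$. See \cite{dS07} for smooth $X$ and \cite{TZ19} in general.

The next lemma is known for normal varieties. We follow the proof in \cite[\S3.1]{Yi25}, which needs only reducedness.

\begin{lem}\label{lem_bounded}
For a stratified bundle $\E$, the family $\{\E_n\}$ is bounded.
\end{lem}
\begin{proof}
Fix a very ample $\cO_X(1)$ and let $r$ be the rank of $\E$. Frobenius pull-back multiplies the $j$-th Chern character by $p^j$. Riemann--Roch \cite[Corollary 18.3.1]{Fu98} therefore gives
\[
\chi(\E_n(m))=r\chi(\cO_X(m))+\sum_{j=1}^{\dim X}c_j(m)p^{-nj},
\]
with $c_j(m)\in\mathbb Q$ independent of $n$. The last sum is an integer tending to zero. It thus vanishes for large $n$, so all $c_j(m)$ are zero and the $\E_n$ have the same Hilbert polynomial.

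By Bertini's theorem, there is a regular sequence of $\dim X$ hyperplanes whose successive intersections $X_j$ with $X$ are reduced. On a reduced scheme, Frobenius pull-back is injective on sections of a vector bundle. Hence $h^0(X_j,\E_n)\le h^0(X_j,\E_0)$, and Kleiman's criterion \cite[Theorem 1.7.8]{HL10} applies.
\end{proof}

\begin{lem}\label{lem_rigid}
For $n$ large, every section of $\E_n$ which vanishes at $x$ is zero.
\end{lem}
\begin{proof}
Let $\Sigma$ be a finite set of closed points which contains $x$ and meets every non-empty intersection of two irreducible components. There is an integer $c$ such that, for every component $Z$ and every $z\in\Sigma\cap Z$, no non-zero section of $\E_0|_Z$ lies in $\mathfrak m_z^c\E_0|_Z$. Let $p^n\ge c$. If a section $s$ of $\E_n$ vanishes at such a point $z$, then $F^{n*}s$ vanishes there to order at least $p^n$, so $s|_Z=0$. Since $X$ is connected, the vanishing spreads from $x$ to every component.
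\end{proof}

\subsection{Stratified cohomology}
Set
\[
\HH^i_\str(X,\E)=\varprojlim_n\HH^i(X,\E_n).
\]
The transition maps are induced by $F$, and $\lambda\in k$ acts on the $n$-th term by $\lambda^{1/p^n}$. For smooth $X$ this is the cohomology of $\E$ as a module over the differential operators, by \cite[Theorem 2.4]{Og75}. These groups are finite dimensional by Lemma \ref{lem_bounded}. Inverse limits of sequences of finite dimensional spaces are exact, so $\HH^\bullet_\str$ is a $\delta$-functor, with $\HH^0_\str(X,\E)=\operatorname{Hom}(\cO_X,\E)$.

For a cover $g:Y\to X$ we have $F^*g_*\cong g_*F^*$. Thus $g_*$ is an exact functor on stratified bundles, and $\HH^i_\str(X,g_*\E')=\HH^i_\str(Y,\E')$. Under this identification, the injection $\E\to g_*g^*\E$ induces the pull-back $g^*$.

A vector bundle $B$ is \emph{$F$-periodic} if there is an isomorphism $F^{m*}B\cong B$ for some $m\geq1$. Such an isomorphism gives a $q$-linear endomorphism $\varphi$ of $B$, where $q=p^m$. The \'etale sheaf $M=\ker(\varphi-1)$ is a local system with $M\otimes_{\FF_q}\cO_X=B$, and every local system arises in this way (cf.\ \cite{LS77}). In particular $B$ is trivialized by a cover. Repeating the Frobenius pull-backs of $B$ periodically, we get a stratified bundle $\E_M$ which is also trivialized by a cover. The Artin--Schreier sequence gives
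\begin{equation}\label{eq_AS}
\HH^i_\et(X,M)\otimes_{\FF_q}k=\HH^i(X,B)_{\rm ss}=\HH^i_\str(X,\E_M),
\end{equation}
compatibly with pull-backs (cf.\ \cite[Proposition 3.5.2]{BHT}). Here ${\rm ss}$ denotes the largest subspace on which $\varphi$ is bijective. Taking this subspace is an exact functor.

\subsection{Effaceable classes}
Extend $\HH^i_\str$ to all representations of $\pi(X)$ by setting
\[
T^i(V)=\varinjlim\HH^i_\str(X,\E),
\]
where $E$ runs over the finite dimensional subrepresentations of $V$. This is a $\delta$-functor and $T^0$ is the functor of invariants. The maps $\delta^i$ come from the resulting morphism $\HH^\bullet(\pi(X),-)\to T^\bullet$.

Call a class in $\HH^i_\str(X,\E)$ \emph{effaceable} if some injection $\E\to\E'$ of stratified bundles kills it. Effaceability is preserved by pull-back along morphisms of varieties. It is also preserved by any morphism $\E\to\mathcal G$, as one sees by forming the push-out. A class which dies on a cover $g$ is effaceable, by means of $\E\to g_*g^*\E$.

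The following standard criterion underlies the proof of \cite[Theorem 3.1.1]{BHT}.

\begin{lem}\label{lem_eff}
The maps $\delta^0$ and $\delta^1$ are bijective. The map $\delta^2$ is injective, and its image is the set of effaceable classes. The variety $X$ is a stratified $K(\pi,1)$ if and only if every class of degree at least two is effaceable.
\end{lem}
\begin{proof}
Embed $E$ in an injective representation $J$. This embedding extends to any $E'\supset E$, so a class is effaceable exactly when it dies in $T^i(J)$. Consequently $T^i$ vanishes on injectives if and only if all classes of degree $i$ are effaceable.

A class $(\alpha_n)$ of degree one defines extensions $\E'_n$ of $\cO_X$ by $\E_n$, and there are isomorphisms of extensions $F^*\E'_{n+1}\cong\E'_n$. The injection $\E\to\E'$ kills the class. So $T^1$ vanishes on injectives, and $\delta^1$ is bijective for all representations. Next,
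\[
\HH^2(\pi(X),E)=\HH^1(\pi(X),J/E)=T^1(J/E)=\ker\bigl(T^2(E)\to T^2(J)\bigr).
\]
If all $T^i$ with $i>0$ vanish on injectives, dimension shifting shows that all $\delta^i$ are bijective. Conversely, for $i>0$ every class in the image of $\delta^i$ dies in $T^i(J)$.
\end{proof}

\section{Approximation by $F$-periodic bundles}\label{sect_approx}

\subsection{Periodic orbits}
We use Hrushovski's theorem \cite{Hr04} in the form of \cite[Theorem 0.1]{Va18}. Let $c_1,c_2:C\to U$ be dominant morphisms of irreducible schemes of finite type over $\overline{\FF}_q$, with $U$ defined over $\FF_q$. Then for $n$ large there is $u\in C(\overline{\FF}_q)$ with $c_2(u)=\mathrm{Fr}_q^n(c_1(u))$.

To pass to an arbitrary $k$ we lift periodic points from a finite field, as Fakhruddin does in \cite[\S5]{Fa03}.

\begin{lem}\label{lem_orbit}
Let $N$ be a smooth integral affine $k$-scheme and let $\phi:N\dashrightarrow N$ be a dominant rational map with zero differential. Every non-empty open $U\subset N$ on which $\phi$ is defined contains a periodic orbit of $k$-points.
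\end{lem}
\begin{proof}
Spread out $\phi:U\to N$ over $S=\operatorname{Spec}R$, with $R\subset k$ finitely generated. We may assume that $N_S\to S$ is smooth with geometrically irreducible fibers, that $\phi$ is dominant on each fiber, and that its relative differential is zero.

Take a closed point $s\in S$, with residue field $\FF_q$. Hrushovski's theorem gives $u\in U_s(\overline{\FF}_q)$ with $\phi(u)=\mathrm{Fr}_q^n(u)$. As $U_s$ and $\phi$ are defined over $\FF_q$, we have $\phi^j(u)=\mathrm{Fr}_q^{nj}(u)\in U_s$ for all $j$. Hence $\phi^m(u)=u$ for some $m\ge1$.

Let $D\subset U_S$ be the open set of points whose first $m-1$ iterates remain in $U_S$. Since $d\phi^m=0$, the map $(\mathrm{id},\phi^m):D\to N_S\times_SN_S$ is transversal to the diagonal. The fixed scheme of $\phi^m$ in $D$ is therefore \'etale over $S$. It contains $u$, so it meets the generic fiber and has a point over $R\subset k$.
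\end{proof}

\subsection{The family attached to a stratified bundle}
For normal varieties over $\overline{\FF}_p$, the next statement is essentially contained in \cite{EM10,Sun19,SZ25}.

\begin{prop}\label{prop_family}
Let $\E$ be a stratified bundle of rank $r$. There are an integral $k$-scheme $N$ of finite type, a vector bundle $\B$ of rank $r$ on $X\times N$, and an integer $a\ge1$ such that every non-empty open $U\subset N$ has the following properties.
\begin{enumerate}
\item For infinitely many $n$, there is $t\in U(k)$ with $\B_t\cong\E_n$.
\item For some $m\ge1$ there are points $t_l\in U(k)$, $l\in\mathbb Z/m$, with $F^{a*}\B_{t_l}\cong\B_{t_{l+1}}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\mathfrak M$ be the stack whose $T$-points are the rank $r$ bundles on $X\times T$ with a trivialization along $x\times T$. It is algebraic, quasi-separated and locally of finite type. Absolute Frobenius commutes with all morphisms, so pull-back by $F_{X\times T}$ defines a $k$-morphism $\Phi:\mathfrak M\to\mathfrak M$. The Frobenius of $X\times\operatorname{Spec}k[\varepsilon]$ factors through the projection to $X$. Hence $\Phi$ sends every first order deformation to a constant one.

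Since $k$ is perfect, a basis of $\E_0|_x$ determines compatible bases of all $\E_n|_x$. We obtain points $e_n\in\mathfrak M(k)$ with $\Phi(e_{n+1})=e_n$.

The condition $\HH^0(X,\mathcal End(B)\otimes\mathfrak m_x)=0$ is open on $\mathfrak M$. It forces the automorphism group scheme of the framed bundle $B$ to be trivial, so it defines an algebraic space. By Lemma \ref{lem_rigid}, applied to $\mathcal End(\E)$, this space contains $e_n$ for large $n$. By Lemma \ref{lem_bounded}, these points lie in an open subspace $R$ of finite type.

The closure of $\{e_n:n\ge n_0\}$ in $R$ is independent of $n_0$ for $n_0$ large. Call it $Z$ and give it the reduced structure. The open set $Z\cap\Phi^{-1}(R)$ contains a tail of the sequence. It is therefore dense in $Z$, and $\Phi$ maps it to $Z$ with dense image. Thus every generic point of $Z$ is the image of a generic point, so $\Phi$ permutes these finitely many points.

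Let $\Phi^a$ fix one of them, and let $N$ be a smooth integral affine open subscheme of $Z$ containing it. Let $\B$ be the universal bundle on $X\times N$. Then $\Phi^a$ induces a dominant rational self-map of $N$ with zero differential. Property (1) holds because every tail of $(e_n)$ is dense in $Z$. Property (2) follows from Lemma \ref{lem_orbit}.
\end{proof}

\subsection{Approximation of cohomology}

\begin{prop}\label{prop_bound}
Let $g:Y\to X$ be a morphism of projective varieties and let $\E$ be a stratified bundle of rank $r$ on $X$. There is a local system $M$ of rank $r$ on $X$ with the following property. For every $i$, the kernel, image and cokernel of
\[
g^*:\HH^i_\str(X,\E)\longrightarrow\HH^i_\str(Y,g^*\E)
\]
have dimension at most the $\FF_q$-dimension of, respectively, the kernel, image and cokernel of
\[
g^*:\HH^i_\et(X,M)\longrightarrow\HH^i_\et(Y,g^*M).
\]
In particular, taking $g=\mathrm{id}$, there is such an $M$ with $\dim_k\HH^i_\str(X,\E)\le\dim_{\FF_q}\HH^i_\et(X,M)$ for all $i$.
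\end{prop}
\begin{proof}
Take $N,\B,a$ from Proposition \ref{prop_family}. For a vector bundle $B$ on $X$, let $A(B)$ denote the kernel, image or cokernel of $\HH^i(X,B)\to\HH^i(Y,g^*B)$. Only finitely many of these functors $A$ are non-zero, and we treat them simultaneously. Let $\rho_j(B)$ be the rank of the semilinear map $A(B)\to A(F^{aj*}B)$.

Fix $j$. Over a dense open subset of $N$, cohomology and base change show that $A(\B_t)$ and $A(F^{aj*}\B_t)$ are the fibers of vector bundles $\mathcal A$ and $\mathcal A'$. The map between them is induced by a linear map $F_N^{aj*}\mathcal A\to\mathcal A'$. Hence $\rho_j(\B_t)$ has a constant value $\bar\rho_j$ on a dense open $U_j\subset N$. The sequence $\bar\rho_j$ is non-increasing. Choose $j$ such that $\bar\rho_j=\bar\rho_{j+1}$ for every $A$.

By exactness of inverse limits, the space we must bound is $\varprojlim A(\E_n)$. Let $d$ be its dimension. Being finite dimensional, it injects into $A(\E_n)$ for all large $n$. It follows that $\rho_j(\E_n)\ge d$ for all large $n$. Proposition \ref{prop_family}(1) now gives $\bar\rho_j\ge d$.

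Choose a cycle $(t_l)_{l\in\mathbb Z/m}$ in $U_j\cap U_{j+1}$ and isomorphisms $F^{a*}\B_{t_l}\cong\B_{t_{l+1}}$. They give semilinear maps $A_l\to A_{l+1}$, where $A_l=A(\B_{t_l})$. Let $I_l\subset A_l$ be the image of the composite of the $j$ maps ending at $A_l$. Each $I_l$ has dimension $\bar\rho_j$. Its image in $A_{l+1}$ lies in $I_{l+1}$ and has dimension $\bar\rho_{j+1}=\bar\rho_j$. So all the maps $I_l\to I_{l+1}$ are bijective.

Going once around the cycle makes $B=\B_{t_0}$ an $F$-periodic bundle whose operator $\varphi$ is bijective on $I_0$. Thus $\dim A(B)_{\rm ss}\ge\bar\rho_j\ge d$. By \eqref{eq_AS}, the local system attached to $B$ has the required property.
\end{proof}

\begin{prop}\label{prop_finite}
Let $\E$ be a stratified bundle which is trivialized by a cover. A class $\alpha\in\HH^i_\str(X,\E)$ is effaceable if and only if it dies on a cover.
\end{prop}
\begin{proof}
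We have already seen one direction. Suppose $\alpha$ is effaceable. After passing to a cover and projecting to the summands of a trivial bundle, we may assume $\E=\cO_X$.

Put $H=\HH^i(X,\cO_X)$ and let $H'\subset H$ be the subspace of classes which die on a cover. Suppose that $\alpha=(\alpha_n)$ dies on no cover. For every cover $Y$, each projection $\HH^i_\str(Y,\cO_Y)\to\HH^i(Y,\cO_Y)$ is injective, with image the semisimple part. Hence $\alpha_n\notin H'$ for all $n$.

Let $\cO_X\to\E'$ be an injection killing $\alpha$. Then every $B=\E'_n$ has the following property:
\begin{equation}\tag{$*$}
\text{there are }\ 0\ne s\in\HH^0(X,B)\ \text{ and }\ h\in H\setminus H'\ \text{ with }\ s\cup h=0\text{ in }\HH^i(X,B).
\end{equation}
Take the family $\B$ attached to $\E'$ by Proposition \ref{prop_family}. Shrink $N$ so that the direct images of $\B$ are locally free and commute with base change. The triples $(t,s,h)$ satisfying $(*)$ for $\B_t$ then form a locally closed subset of a vector bundle over $N$. Its image in $N$ is constructible, and it is dense by Proposition \ref{prop_family}(1). So it contains a non-empty open set.

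By Proposition \ref{prop_family}(2), some $F$-periodic bundle $B$ satisfies $(*)$. Let $g:Y\to X$ be a cover trivializing $B$. Then $g^*s$ is a non-zero constant vector, so $g^*s\cup g^*h=0$ forces $g^*h=0$. This contradicts $h\notin H'$.
\end{proof}

\section{Comparison with fundamental group cohomology}\label{sect_comp}

\subsection{The comparison theorem}

\begin{thm}\label{thm_main}
Let $X$ be a projective variety over $k$.
\begin{enumerate}
\item For $d\ge0$, the following are equivalent:
\begin{enumerate}
\item $\HH^i_\str(X,\E)=0$ for all $i>d$ and all $\E$;
\item $\HH^i_\et(X,M)=0$ for all $i>d$ and all local systems $M$;
\item $\HH^i_\et(Y,\FF_p)=0$ for all $i>d$ and all covers $Y$.
\end{enumerate}
For $d=1$, they are also equivalent to: $X$ is a stratified $K(\pi,1)$ and $\HH^i(\pi(X),-)=0$ for $i\ge2$.
\item Condition {\rm(U)} implies that $X$ is a stratified $K(\pi,1)$, and this in turn implies {\rm(E)}.
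\end{enumerate}
\end{thm}
\begin{proof}
(1) Formula \eqref{eq_AS} shows that (a) implies (b), and Proposition \ref{prop_bound} gives the converse. Taking $M=g_*\FF_p$ shows that (b) implies (c).

Assume (c). Any $M$, viewed over $\FF_p$, is a quotient of $(g_*\FF_p)^{\oplus s}$ for some cover $g$ and some $s$. If $M'$ is the kernel, then $\HH^i_\et(X,M)$ injects into $\HH^{i+1}_\et(X,M')$ for $i>d$. These groups vanish above $\dim X$ by \eqref{eq_AS}, so descending induction proves (b).

For $d=1$, condition (a) makes every class of degree at least two effaceable, and Lemma \ref{lem_eff} applies. The converse is clear.

(2) Assume (U). Let $\E$ have rank $r$ and let $g$ be the cover provided by (U) for this rank. By Proposition \ref{prop_bound}, the image of $\HH^i_\str(X,\E)$ under $g^*$ is zero for $i\ge2$. So all these classes are effaceable, and Lemma \ref{lem_eff} applies.

Now let $X$ be a stratified $K(\pi,1)$ and let $M$ be a local system. Every class in $\HH^i_\str(X,\E_M)$ with $i\ge2$ is effaceable, hence dies on a cover by Proposition \ref{prop_finite}. These groups are finite dimensional and almost all zero, so one cover kills them all. By \eqref{eq_AS}, this is (E).
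\end{proof}

\subsection{Comparison with cohomology of the \'etale fundamental group}
The following extends \cite[Proposition 3.2.1]{BHT}, which treats smooth curves.

\begin{cor}\label{cor_etale}
Let $X$ be a projective variety and $V$ a finite dimensional $k$-representation of $\pi^\et(X)$. The map
\[
\HH^i(\pi^\et(X),V)\longrightarrow\HH^i(\pi(X),V)
\]
is bijective for $i\le2$. If $X$ is a stratified $K(\pi,1)$, it is bijective for all $i$, and the cohomological dimension of $\pi(X)$ equals $\cd_p\pi^\et(X)$.
\end{cor}
\begin{proof}
Let $\mathcal V$ correspond to $V$. By Proposition \ref{prop_finite}, an effaceable class of $\mathcal V$ is killed by some $\mathcal V\to g_*g^*\mathcal V$, and the target is again a representation of $\pi^\et(X)$. Thus effaceability has the same meaning for both groups.

The proof of Lemma \ref{lem_eff} therefore applies to the composite
\[
\HH^i(\pi^\et(X),V)\longrightarrow\HH^i(\pi(X),V)\xrightarrow{\ \delta^i\ }\HH^i_\str(X,\mathcal V).
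\]
For $i\le2$ the composite and $\delta^i$ are injective with the same image. For a stratified $K(\pi,1)$ both are bijective in all degrees. The last assertion follows from (E) and the equivalence of (a) and (b) in Theorem \ref{thm_main}(1).
\end{proof}

\subsection{Application: abelian varieties, products and surfaces}\label{sect_app}
We first give a group-theoretic condition under which (E) is automatically uniform.

\begin{prop}\label{prop_group}
Suppose that $X$ satisfies {\rm(E)} and that there are closed subgroups $K'\lhd K\lhd G\subset\pi^\et(X)$, with $G$ open, such that:
\begin{enumerate}
\item $K'$ has order prime to $p$;
\item $P=K/K'$ is a pro-$p$ group and $\HH^j(P,\FF_p)$ is finite for all $j$;
\item $\cd_p(G/K)\le1$.
\end{enumerate}
Then $X$ satisfies {\rm(U)}, and so is a stratified $K(\pi,1)$.
\end{prop}
\begin{proof}
By (E) and Shapiro's lemma, the \'etale cohomology of each cover is the cohomology of the corresponding open subgroup. It vanishes above $d=\dim X$. Fix $r$.

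We claim that every open $G_1\subset G$ contains an open $G_2$ such that the restriction
\[
\HH^j(K\cap G_1,M)\longrightarrow\HH^j(K\cap G_2,M)
\]
is zero for $1\le j\le d$ and all $M$ of rank $r$.

Put $K_1=K\cap G_1$, $K_1'=K'\cap G_1$ and $P_1=K_1/K_1'$. Open subgroups of $P$ inherit (2), by Shapiro's lemma and d\'evissage. In particular they are finitely generated, so the $r$-th iterated Frattini subgroup $P_*$ of $P_1$ is open. The group $P_1$ acts on $M^{K'_1}$ by unipotent triangular matrices of size at most $r$, so $P_*$ acts trivially. The preimage $K_*\subset K_1$ of $P_*$ therefore satisfies
\[
\HH^j(K_*,M)=\HH^j(P_*,\FF_p)\otimes_{\FF_p}M^{K_1'}.
\]
The finite groups $\HH^j(P_*,\FF_p)$, $1\le j\le d$, die on some open $P_{**}\subset P_*$, which does not depend on $M$. Choose $G_2$ so that $K\cap G_2$ lies in the preimage of $P_{**}$. This proves the claim.

Apply the claim twice to get $G=G_1\supset G_2\supset G_3$. Put $K_l=K\cap G_l$ and $Q_l=G_l/K_l$. Since $\cd_pQ_l\le1$, the Hochschild--Serre spectral sequence gives exact sequences, compatible with restriction,
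\[
0\to\HH^1(Q_l,\HH^{i-1}(K_l,M))\to\HH^i(G_l,M)\to\HH^0(Q_l,\HH^i(K_l,M))\to0.
\]
For $2\le i\le d$, restriction from $G_l$ to $G_{l+1}$ is zero on both outer terms. Hence restriction from $G_1$ to $G_3$ is zero on the middle term. The cover attached to $G_3$ satisfies (U) for rank $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Condition (E) is necessary by Theorem \ref{thm_main}. Assume that it holds.

(a) Let $G$ be the given open subgroup. If $\cd_pG\le1$, apply Proposition \ref{prop_group} with $K=1$. If $G$ is pronilpotent, take $K=G=K'\times P$. Then $\HH^j(P,\FF_p)=\HH^j(G,\FF_p)$ is the \'etale cohomology of a cover, so it is finite.

(b) We check the hypotheses of Proposition \ref{prop_group} on $\pi^\et(X)$. This group is a birational invariant, so we may change the smooth projective model. It is finite for K3 and Enriques surfaces and abelian for abelian surfaces. By the Enriques classification in characteristic $p$ \cite{BM}, in all other cases we may assume that there is a fibration $X\to S$ onto a smooth curve whose geometric generic fiber is integral of arithmetic genus at most one.

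Let $K$ be the image in $\pi^\et(X)$ of the fundamental group of that fiber. It is abelian and topologically finitely generated, so it satisfies (1) and (2). Since $X$ is normal, $K$ is a normal subgroup, and $Q=\pi^\et(X)/K$ is the Galois group of an extension $L/k(S)$.

A finite quotient of $Q$ gives a ramified covering $S'\to S$ and a cover $X'\to X$ with a surjection $X'\to S'$. As $X'\to X$ is \'etale, the ramification index of $S'$ over $s\in S$ divides the multiplicity of some component of the fiber $X_s$. Almost all fibers are reduced. So the inertia groups in $Q$ are finite, and they are trivial for almost all $s$.

Choose an open normal $Q'\subset Q$ meeting all inertia groups trivially, with associated $X'\to S'$. Then $L/k(S')$ is unramified. Conversely, every \'etale cover of $S'$ pulls back to an \'etale cover of $X'$ which splits on the geometric generic fiber, so its function field lies in $L$. Thus $Q'=\pi^\et(S')$, and $\cd_pQ'\le1$ by \cite[Corollary 3.2.2]{BHT}. Take for $G$ the preimage of $Q'$.

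(c) Let $f:X\to Z$ be the given morphism. By \cite[Theorem II]{SZ25} (see also \cite{La25}), a surjective morphism of smooth projective varieties which induces an isomorphism on $\pi^\et$ induces one on stratified fundamental groups. Both $X$ and $Z$ satisfy (E), so $f^*$ is bijective on the cohomology of every local system on $Z$. By Proposition \ref{prop_bound}, it is bijective on the cohomology of every stratified bundle on $Z$. The comparison maps for $X$ are thereby identified with those for $Z$.
\end{proof}

\begin{prop}\label{prop_stable}\leavevmode
\begin{enumerate}
\item An abelian variety is a stratified $K(\pi,1)$.
\item A product of two smooth projective stratified $K(\pi,1)$ varieties is one.
\item If a cover of $X$ is a stratified $K(\pi,1)$, so is $X$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) A local system on an abelian variety becomes constant on a cover $A$, which is again an abelian variety. The ring $\HH^\bullet(A,\cO_A)$ is the exterior algebra on $\HH^1$. Taking semisimple parts shows that $\HH^\bullet_\et(A,\FF_p)$ is generated in degree one. Classes of degree one die on covers, so (E) holds. The \'etale fundamental group is abelian, and Theorem \ref{B}(2a) applies.

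(2) By the homotopy exact sequence for smooth projective morphisms \cite{dS15}, the sequence $\pi(X_2)\to\pi(X_1\times X_2)\to\pi(X_1)\to1$ is exact. The second projection splits its first map, so $\pi(X_1\times X_2)=\pi(X_1)\times\pi(X_2)$. Embedding a representation in copies of the regular one, we see that every stratified bundle on the product embeds in some $\E'\boxtimes\E''$.

The K\"unneth formula for coherent cohomology passes to the limit, because the inverse systems have bounded dimension:
\[
\HH^i_\str(X_1\times X_2,\E'\boxtimes\E'')=\bigoplus_{a+b=i}\HH^a_\str(X_1,\E')\otimes\HH^b_\str(X_2,\E'').
\]
By Lemma \ref{lem_eff} and finite dimensionality, there are injections $\E'\to\mathcal G'$ and $\E''\to\mathcal G''$ killing all cohomology of positive degree. Their exterior product does the same.

(3) Let $g$ be the cover. If $g^*\E\to\E'$ effaces $g^*\alpha$, then $\E\to g_*g^*\E\to g_*\E'$ effaces $\alpha$.
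\end{proof}

Together with the case of curves, this proves Theorem \ref{B}(1).

\section{Failure of the comparison for an \'etale $K(\pi,1)$}\label{sect_ex}

\subsection{The construction of the example}
Let $\Delta$ be a finite connected simplicial complex. Take a projective space with one coordinate for each vertex. Each simplex $\sigma$ spans a coordinate subspace $\PP_\sigma$, and we let $X_\Delta$ be the reduced union of these subspaces.

\begin{lem}\label{lem_SR}
Stratified bundles on $X_{\Delta,k}$ form a category equivalent to that of finite dimensional $k$-representations of $\pi_1(\Delta)$. If $\E$ corresponds to $L$, then $\HH^i_\str(X_{\Delta,k},\E)\cong\HH^i(\Delta,L)$, functorially in $L$.
\end{lem}
\noindent The proof is in Appendix \ref{app}.

\medskip
Let $C$ be the free group on $a,b$, and let $\theta$ be its automorphism $a\mapsto ab$, $b\mapsto a$. Put $\Lambda=C\times C$, let $D\cong C$ be the diagonal, and form the HNN extension
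\[
\Gamma=\bigl\langle\,\Lambda,\ t\ \bigm|\ t(c,c)t^{-1}=(\theta c,\theta c)\ \text{ for }c\in C\,\bigr\rangle.
\]
A similar extension of a square along its diagonal was used by Formanek and Procesi \cite{FP92} to obstruct linearity.

Let $R$ be a wedge of two circles. Attaching $R\times[0,1]$ to $R\times R$ along its two ends gives a finite two-dimensional classifying space for $\Gamma$. It is homotopy equivalent to a finite two-dimensional simplicial complex $\Delta$ \cite[Theorems 1B.11 and 2C.5]{Ha02}. For every $\Gamma$-module $V$, we have $\HH^i(\Gamma,V)=0$ for $i>2$ and a Mayer--Vietoris sequence
\begin{equation}\label{eq_MV}
\HH^1(D,V)\longrightarrow\HH^2(\Gamma,V)\longrightarrow\HH^2(\Lambda,V)\longrightarrow\HH^2(D,V)=0.
\end{equation}

\subsection{The comparison map for the example}

\begin{thm}\label{thm_example}
Let $X=X_\Delta$ for this complex $\Delta$.
\begin{enumerate}
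\item $X_{\overline{\FF}_p}$ is a stratified $K(\pi,1)$.
\item If $k\ne\overline{\FF}_p$, then $\delta^2$ is not surjective for some stratified line bundle on $X_k$.
\item For every $k$, the variety $X_k$ satisfies {\rm(E)} and does not satisfy {\rm(U)}.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemmas \ref{lem_eff} and \ref{lem_SR}, parts (1) and (2) ask whether classes in $\HH^2(\Gamma,V)$ can be killed by embedding $V$ in a finite dimensional representation.

(1) We use the usual Mayer--Vietoris argument for goodness in the sense of Serre (cf.\ \cite{GJZ08}). Let $C_0\subset C$ be characteristic of finite index, and put $\bar C=C/C_0$. The group $\bar C$ acts freely on the set $\bar C\times\bar C$ in two ways, by left multiplication by $(c,c)$ and by $(\theta c,\theta c)$. Two free actions on one finite set are conjugate by a permutation. Letting $t$ act by that permutation extends the action of $\Lambda$ on $\bar C\times\bar C$ to $\Gamma$. The subgroups $C_0\times C_0$ are cofinal, so the map of profinite completions $\widehat\Lambda\to\widehat\Gamma$ is injective. The map $\widehat D\to\widehat\Lambda$ is injective too, since $D$ is a retract of $\Lambda$.

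Let $J$ be the module of locally constant functions $\widehat\Gamma\to\overline{\FF}_p$. It is acyclic for every closed subgroup of $\widehat\Gamma$. Finitely generated free groups and products of two such groups are good: their cohomology with finite coefficients is that of their completions \cite[I, \S\S2.5--2.6]{Se97}. The cohomology of $D$, $\Lambda$ and $\Gamma$ commutes with filtered direct limits, as these groups have finite classifying spaces. Hence $\HH^1(D,J)=\HH^2(\Lambda,J)=0$, and \eqref{eq_MV} gives $\HH^2(\Gamma,J)=0$.

A finite dimensional representation $V$ of $\Gamma$ over $\overline{\FF}_p$ has finite image, so it embeds in some $J^{\oplus s}$. Every class in $\HH^2(\Gamma,V)$ therefore dies in a finite dimensional subrepresentation of $J^{\oplus s}$ containing $V$.

(2) Choose $\lambda\in k^\times$ of infinite order. Let $\chi$ be the character of $C$ with $\chi(a)=\lambda$ and $\chi(b)=1$. The character $L=\chi\boxtimes\chi^{-1}$ of $\Lambda$ is trivial on $D$, so it extends to $\Gamma$ with $t$ acting trivially. The spaces $\HH^1(C,\chi^{\pm1})$ are one-dimensional, so $\HH^2(\Lambda,L)\ne0$ by the K\"unneth formula. By \eqref{eq_MV}, some $\alpha\in\HH^2(\Gamma,L)$ has non-zero restriction to $\Lambda$.

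Let $W\supset L$ be any finite dimensional representation of $\Gamma$. We show that the map $\HH^2(\Lambda,L)\to\HH^2(\Lambda,W)$ is injective. It follows that $\alpha$ is not effaceable.

For a non-zero finite dimensional representation $S$ of $C$, define its \emph{slope}
\[
w(S)=\frac{1}{\dim S}\,[\det S]\ \in\ \operatorname{Hom}(C,\,k^\times\otimes_{\mathbb Z}\mathbb Q),
\]
written additively. Then $w(S\otimes S')=w(S)+w(S')$ and $w(\chi)\ne0$.

Conjugation by $t$ shows that twisting by $\theta$ permutes the composition factors of $W|_D$. Their slopes are thus fixed by some $\theta^m$ with $m\ge1$. The eigenvalues of $\theta$ on $C^{\rm ab}\otimes\mathbb Q$ are $(1\pm\sqrt5)/2$, so $\theta^m-1$ is invertible there, and all these slopes are zero. Every composition factor of $W|_\Lambda$ has the form $S\boxtimes S'$ with $S,S'$ irreducible. Restricting it to $D$, we find
\begin{equation}\label{eq_slope}
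w(S)+w(S')=0.
\end{equation}

The K\"unneth formula gives, for irreducible $S,S',T,T'$,
\begin{equation}\label{eq_ext}
\operatorname{Ext}^1_\Lambda(S\boxtimes S',\,T\boxtimes T')=0\qquad\text{if }S\not\cong T\text{ and }S'\not\cong T'.
\end{equation}
By \eqref{eq_slope}, this applies to any two composition factors of $W|_\Lambda$ with $w(S)\ne w(T)$. So $W|_\Lambda$ is a direct sum indexed by the value of $w(S)$.

Let $W'$ be the summand for the value $w(\chi)$; it contains $L$. In each composition factor $S\boxtimes S'$ of $W'/L$, both $S$ and $S'$ have non-zero slope, so both are non-trivial. By \eqref{eq_ext}, $\HH^1(\Lambda,W'/L)=0$. Hence $\HH^2(\Lambda,L)$ injects into $\HH^2(\Lambda,W')$, which is a direct summand of $\HH^2(\Lambda,W)$.

(3) Covers and \'etale cohomology of a proper scheme do not change under extension of algebraically closed fields. So (E) and (U) for $X_k$ are independent of $k$. By Theorem \ref{thm_main}(2), part (1) implies (E), and part (2) rules out (U).
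\end{proof}

\appendix
\section{}
\subsection{Proof of Lemma \ref{lem_SR}}\label{app}
Write $X=X_{\Delta,k}$ and let $\sigma_1,\dots,\sigma_s$ be the maximal simplices. There is an exact sequence
\begin{equation}\label{eq_res}
0\to\cO_X\to\bigoplus_i\cO_{\PP_{\sigma_i}}\to\bigoplus_{i<j}\cO_{\PP_{\sigma_i\cap\sigma_j}}\to\cdots.
\end{equation}
Exactness is checked on homogeneous coordinate rings, one monomial at a time. For a monomial whose support is a simplex $\tau$, one gets the augmented cochain complex of the full simplex on $\{i:\tau\subset\sigma_i\}$, which is exact.

View a representation $L$ of $\pi_1(\Delta)$ as a locally constant sheaf on $\Delta$, with stalks $L_v$ at the vertices. The standard affine charts $U_v$ of $X$ form a covering with nerve $\Delta$. Gluing the bundles $L_v\otimes\cO_{U_v}$ by transport along edges gives a vector bundle $\cO(L)$. It is trivial on each $\PP_\sigma$, with space of sections $L(\sigma)$.

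Tensor \eqref{eq_res} with $\cO(L)$. The result is an acyclic resolution, and its complex of sections is the \v Cech complex of $L$ for the covering of $\Delta$ by the $\sigma_i$. Thus
\[
\HH^i(X,\cO(L))=\HH^i(\Delta,L).
\]
For $i=0$, applied to internal Homs, this shows that $L\mapsto\cO(L)$ is fully faithful.

Conversely, let $B$ be a vector bundle which is trivial on every $\PP_\sigma$. The spaces $L(\sigma)=\HH^0(\PP_\sigma,B)$ have bijective restriction maps to faces, so they define a locally constant sheaf $L$. The isomorphisms $\cO(L)|_{\PP_\sigma}\cong B|_{\PP_\sigma}$ are compatible with restriction, and they glue by \eqref{eq_res}.

Stratified bundles on projective spaces are trivial \cite[Theorem 2.2]{Gie75}. So a stratified bundle $\E$ on $X$ has $\E_n=\cO(L_n)$ for all $n$. Moreover $F^*\cO(L)=\cO(L^{(p)})$, where $L^{(p)}$ is obtained by extending scalars along the Frobenius of $k$. As $k$ is perfect, $L\mapsto L^{(p)}$ is an equivalence, and hence so is $\E\mapsto L_0$. The transition maps on cohomology are the canonical $p$-linear bijections $\HH^i(\Delta,L_{n+1})\to\HH^i(\Delta,L_{n+1}^{(p)})$. Therefore $\HH^i_\str(X,\E)=\HH^i(\Delta,L_0)$.\qed

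\begin{thebibliography}{KPT09}
\bibitem[BHT]{BHT} V. Q. Bao, P. H. Hai, D. V. Thinh, \emph{Cohomology of the stratified fundamental group of curves}, arXiv:2507.20020.
\bibitem[BM]{BM} E. Bombieri, D. Mumford, \emph{Enriques' classification of surfaces in char.\ $p$}, II, in Complex analysis and algebraic geometry (1977); III, Invent. Math. 35 (1976).
\bibitem[dS07]{dS07} J. P. dos Santos, \emph{Fundamental group schemes for stratified sheaves}, J. Algebra 317 (2007).
\bibitem[dS15]{dS15} J. P. dos Santos, \emph{The homotopy exact sequence for the fundamental group scheme and infinitesimal equivalence relations}, Algebr. Geom. 2 (2015).
\bibitem[EM10]{EM10} H. Esnault, V. Mehta, \emph{Simply connected projective manifolds in characteristic $p>0$ have no nontrivial stratified bundles}, Invent. Math. 181 (2010).
\bibitem[Fa03]{Fa03} N. Fakhruddin, \emph{Questions on self maps of algebraic varieties}, J. Ramanujan Math. Soc. 18 (2003).
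\bibitem[FP92]{FP92} E. Formanek, C. Procesi, \emph{The automorphism group of a free group is not linear}, J. Algebra 149 (1992).
\bibitem[Fu98]{Fu98} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem[Gie75]{Gie75} D. Gieseker, \emph{Flat vector bundles and the fundamental group in non-zero characteristics}, Ann. Scuola Norm. Sup. Pisa (4) 2 (1975).
\bibitem[GJZ08]{GJZ08} F. Grunewald, A. Jaikin-Zapirain, P. Zalesskii, \emph{Cohomological goodness and the profinite completion of Bianchi groups}, Duke Math. J. 144 (2008).
\bibitem[Ha02]{Ha02} A. Hatcher, \emph{Algebraic topology}, Cambridge Univ. Press, 2002.
\bibitem[Hr04]{Hr04} E. Hrushovski, \emph{The elementary theory of the Frobenius automorphisms}, arXiv:math/0406514.
\bibitem[HL10]{HL10} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.
\bibitem[KPT09]{KPT09} L. Katzarkov, T. Pantev, B. To\"en, \emph{Algebraic and topological aspects of the schematization functor}, Compos. Math. 145 (2009).
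\bibitem[LS77]{LS77} H. Lange, U. Stuhler, \emph{Vektorb\"undel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe}, Math. Z. 156 (1977).
\bibitem[La25]{La25} A. Langer, \emph{Relative Gieseker's problem on $F$-divided bundles}, arXiv:2510.10583.
\bibitem[Og75]{Og75} A. Ogus, \emph{Cohomology of the infinitesimal site}, Ann. Sci. \'Ecole Norm. Sup. (4) 8 (1975).
\bibitem[Se97]{Se97} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.
\bibitem[Sun19]{Sun19} X. Sun, \emph{Stratified bundles and representation spaces}, Adv. Math. 345 (2019).
\bibitem[SZ25]{SZ25} X. Sun, L. Zhang, \emph{The \'etale fundamental group and $F$-divided sheaves in characteristic $p>0$}, arXiv:2509.24360.
\bibitem[TZ19]{TZ19} F. Tonini, L. Zhang, \emph{Algebraic and Nori fundamental gerbes}, J. Inst. Math. Jussieu 18 (2019).
\bibitem[Va18]{Va18} Y. Varshavsky, \emph{Intersection of a correspondence with a graph of Frobenius}, J. Algebraic Geom. 27 (2018).
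\bibitem[Yi25]{Yi25} X. Yi, \emph{A note on cohomological boundedness for $F$-divided sheaves and $\mathcal D$-modules}, arXiv:2506.23526.
\end{thebibliography}

\end{document}
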